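\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\om}{\omega}
\newcommand{\su}{\subseteq}
\newcommand{\rest}{\restriction}
\newcommand{\rec}{\circledast}
\newcommand{\lng}{\langle}
\newcommand{\rng}{\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\MA}{\mathrm{MA}}
\renewcommand{\Pr}{\operatorname{Pr}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\title{Strong colorings over partitions from Cohen columns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03E02, 03E35. Secondary: 03E17, 03E50}
\keywords{Strong coloring, partition, Cohen real, bounding number, Martin's Axiom}

\begin{document}

\begin{abstract}
A coloring $f:[\om_1]^2\to\om_1$ is strong over a partition
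$p:[\om_1]^2\to\om$ if every uncountable set realizes all colors inside
one cell of $p$. Chen-Mertens, Kojman and Stepr\={a}ns proved that five
symbols, ranging from
\[\aleph_1\nrightarrow_p[\aleph_1]^2_{\aleph_1}
\quad\text{to}\quad
\Pr_0(\aleph_1,\aleph_1,\aleph_1,\aleph_0)_p,\]
hold over all countable partitions under CH and are independent over
ZFC $+$ $\neg$CH.

We give a short proof which uses no earlier coloring theorem. One
construction, in which every column of $f$ is a Cohen real, yields all
five symbols both under CH and after adding uncountably many Cohen reals.
A pigeonhole argument shows that they fail as soon as
$\mathfrak b>\aleph_1$. The sharper failure $\om_1\to_p(\om_1)^2_\om$ is
verified under Martin's Axiom for a partition defined in one line.
\end{abstract}

\maketitle

\section{Introduction}

Ramsey's theorem does not extend to $\om_1$. Sierpi\'nski found a
counterexample with two colors in 1933, and in 1987 Todor\v{c}evi\'c
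\cite{Tod87} constructed in ZFC a coloring $f:[\om_1]^2\to\om_1$ which
takes all of its values on the pairs from any uncountable set.
Chen-Mertens, Kojman and Stepr\={a}ns \cite{CKS} asked what happens when
the pairs are divided into cells in advance, and all the values have to be
found in one cell.

\begin{definition}
Let $f:[\kappa]^2\to\lambda$ be a coloring and $p:[\kappa]^2\to\theta$ a
partition. Say that $f$ \emph{hits} $\zeta:\theta\to\lambda$ over $p$ at
a pair $\alpha<\beta$ if
\[f(\alpha,\beta)=\zeta(p(\alpha,\beta)).\]
A set $X\su[\kappa]^2$ is \emph{$(f,p)$-strong} if every such $\zeta$ is
hit at some pair in $X$.
\end{definition}

A function $\zeta$ which is never hit on $X$ is just a choice of one
missing color in each cell. So $X$ is $(f,p)$-strong exactly when $f$ maps
$X\cap p^{-1}(i)$ onto $\lambda$ for some $i$.

The main theorem of \cite{CKS} says that, over countable partitions of
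$[\om_1]^2$, such colorings exist in several strong senses under the
Continuum Hypothesis, and that ZFC $+$ $\neg$CH does not decide their
existence. We reprove it here in the form of Theorem~\ref{main}.

Both directions come from looking at the \emph{columns}
$f_\beta=f(\cdot,\beta)$. If each column is generic over the earlier
columns and over the relevant part of $p$, then $f$ is strong over $p$. If
the columns can all be dominated by one real, then it is not.

\section{A brief history of the proofs}\label{history}

In \cite[Theorem 26]{CKS} the CH case is assembled from four results: a
strengthening of Galvin's coloring theorem \cite{Galvin}, Shelah's passage
from $\Pr_1$ to $\Pr_0$ \cite{CA}, a theorem of Erd\H os, Hajnal and
Milner \cite{EHM}, and a lemma which transfers classical symbols to
partitions. The transfer needs $\aleph_1^{\aleph_0}=\aleph_1$, so Cohen
extensions are treated by separate forcing arguments
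\cite[Theorems 27 and 28]{CKS}. The failure is obtained by iterating over
a generic partition \cite[Theorem 30]{CKS}, and in a second form by
alternating Laver forcing with a $P$-ideal forcing
\cite[Theorem 35]{CKS}.

Kojman, Rinot and Stepr\={a}ns returned to both directions. In
\cite{KRS3} they isolate one statement which implies all five symbols; it
is the conclusion of Theorem~\ref{columns} below. Its partition-free form,
which Todor\v{c}evi\'c \cite{Tod89} had derived from a strongly Luzin set,
is proved there from $\operatorname{non}(\mathcal M)=\aleph_1$ through
several intermediate colorings, and the CH case then follows by transfer.
The case of $\aleph_2$ Cohen reals is stated separately, with a pointer to
the forcing argument of \cite{CKS}. In \cite[Theorem A]{KRS1} they derive
the conclusions of Theorems~\ref{bounded} and~\ref{MA} below from Martin's
Axiom for Knaster posets, using a different poset for each.

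Our proof owes the following to earlier work. Building a coloring column
by column under CH, and thinning a family once for each column, goes back
to Hajnal and Juh\'asz \cite{HJ} and to Galvin \cite{Galvin}. Choosing
generics over a chain of models is the familiar way to make Luzin sets.
The device of fixing one counterexample for each member of a countable
family appears in \cite[Section 3]{KRS3}, as does the device of reading
columns as reals in order to refute a symbol. Theorem~\ref{MA} is a
pared-down form of the argument in \cite{KRS1}, and we claim no new idea
for it.

The simplification has two sources. First, we put the partition
\emph{into the models} over which the columns are generic. After that no
classical coloring, stepping-up theorem, transfer lemma or analysis of
names is needed, and CH and Cohen extensions become the same case. Second,
we observe that the failure required for independence follows from
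$\mathfrak b>\aleph_1$ alone, so that no poset has to be designed for it.

\section{The symbols and the main theorem}

For sets of ordinals, $A\rec B$ is the set of pairs $\alpha<\beta$ with
$\alpha\in A$ and $\beta\in B$. For finite $a$ and $b$, we write $a<b$ if
$\max a<\min b$, and $a(0)<a(1)<\cdots$ lists $a$.

\begin{definition}[\cite{CKS}]\label{symbols}
Let $p:[\om_1]^2\to\om$. Each of the following symbols says that some
$f:[\om_1]^2\to\om_1$ has the property written next to it.
\begin{enumerate}
\item $\aleph_1\nrightarrow_p[\aleph_1]^2_{\aleph_1}$: the set $[A]^2$ is
$(f,p)$-strong for all uncountable $A$.
\item $\aleph_1\nrightarrow_p[\aleph_1\rec\aleph_1]^2_{\aleph_1}$: the set
$A\rec B$ is $(f,p)$-strong for all uncountable $A$ and $B$.
\item $\aleph_1\nrightarrow_p
[\aleph_0\rec\aleph_1\,/\,1\rec\aleph_1]^2_{\aleph_1}$: if $A$ is infinite
and $B$ is uncountable, then $\{\alpha\}\rec B$ is $(f,p)$-strong for some
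$\alpha\in A$.
\item $\Pr_1(\aleph_1,\aleph_1,\aleph_1,\aleph_0)_p$: given an uncountable
pairwise disjoint family $\cA$ of finite sets and $\zeta:\om\to\om_1$,
there are $a<b$ in $\cA$ such that $f$ hits $\zeta$ over $p$ throughout
$a\rec b$.
\item $\Pr_0(\aleph_1,\aleph_1,\aleph_1,\aleph_0)_p$: given $0<k<\om$, an
uncountable pairwise disjoint $\cA\su[\om_1]^k$ and functions
$\zeta_{i,j}:\om\to\om_1$ for $i,j<k$, there are $a<b$ in $\cA$ such that
$f$ hits $\zeta_{i,j}$ over $p$ at $(a(i),b(j))$ for all $i,j<k$.
\end{enumerate}
\end{definition}

A witness to (3) witnesses (2), and a witness to (2) witnesses (1). A
witness to (5) witnesses (4): pass to sets of one size and use a constant
matrix. A witness to (4) witnesses (1): use singletons.

Two positive symbols measure how badly (1) can fail. The symbol
\[\om_1\to_p[\om_1]^2_{\om,<\om}\]
says that for every $c:[\om_1]^2\to\om$ there is an uncountable $X$ such
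that $c$ takes finitely many values on each set $[X]^2\cap p^{-1}(n)$. The
symbol $\om_1\to_p(\om_1)^2_\om$ says the same with ``at most one value''.
A partition $p$ has \emph{finite-to-one fibers} if each map
$\alpha\mapsto p(\alpha,\beta)$, $\alpha<\beta$, is finite-to-one. Such
partitions exist because every $\beta<\om_1$ is countable.

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item[(a)] Assume CH, or that the universe is obtained from some model of
ZFC by adding uncountably many Cohen reals. Then for every sequence
$\lng p_\delta:\delta<\om_1\rng$ of partitions $p_\delta:[\om_1]^2\to\om$,
a single coloring witnesses all five symbols over every $p_\delta$.
\item[(b)] If $\mathfrak b>\aleph_1$, then all five symbols fail, and
$\om_1\to_p[\om_1]^2_{\om,<\om}$ holds, over every $p:[\om_1]^2\to\om$
with finite-to-one fibers.
\item[(c)] If $\MA_{\aleph_1}$ holds, then $\om_1\to_p(\om_1)^2_\om$ for
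some $p:[\om_1]^2\to\om$.
\end{enumerate}
In particular, for each of the five symbols, the statement that it holds
over all countable partitions follows from CH and is independent over
ZFC $+$ $\neg$CH.
\end{theorem}

The last sentence needs only (a) and (b). Adding $\aleph_2$ Cohen reals
gives one model of $\neg$CH, and any model of $\mathfrak b>\aleph_1$ is the
other. Since $\MA_{\aleph_1}+2^{\aleph_0}=\aleph_2$ is consistent
\cite{ST}, clause (c) contains the two-color failure of
\cite[Theorem 30]{CKS}.

The remaining assertions in the abstract of \cite{CKS} concern an
arbitrary cardinal $\kappa$ and come from the transfer lemma
\cite[Lemma 9]{CKS}. We never use that lemma, but its proof is short and
we repeat it for completeness. The symbols are defined for other cardinals
in the same way, and the classical ones are those over a constant
partition.

\begin{fact}[\cite{CKS}]
Let $\nu$ be infinite, and for $\delta<\nu$ let
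$p_\delta:[\kappa]^2\to\theta_\delta$, where
$\lambda^{\theta_\delta}\le\nu$. If one of the classical symbols holds on
$\kappa$ with $\nu$ colors, then a single coloring witnesses it with
$\lambda$ colors over every $p_\delta$. In particular, a classical symbol
with $\kappa$ colors holds over every partition into $\theta$ cells if
$\kappa^\theta=\kappa$, and so over every finite partition.
\end{fact}

\begin{proof}
There are $\nu$ pairs $(\delta,\zeta)$ with $\delta<\nu$ and
$\zeta:\theta_\delta\to\lambda$. Take a classical witness $h$ whose colors
are these pairs, and put $f(x)=\zeta(p_\delta(x))$ when
$h(x)=(\delta,\zeta)$. Wherever $h$ takes a prescribed color
$(\delta,\zeta)$, the coloring $f$ hits $\zeta$ over $p_\delta$.
\end{proof}

\section{Valid symbols under CH and in Cohen extensions}

Let $H(\om_1)$ be the set of hereditarily countable sets, and let ZFC$^-$
be ZFC without the power set axiom. A function $\beta\to\beta$ is
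\emph{generic} over a model if it is generic for the poset of finite
partial functions from $\beta$ to $\beta$. For $\beta=\om$ this is a Cohen
real.

\begin{definition}
A \emph{Cohen chain} is an increasing sequence $\lng M_\xi:\xi<\om_1\rng$
of transitive models of ZFC$^-$, with union $H(\om_1)$, such that there is
a Cohen real over each $M_\xi$.
\end{definition}

The models need not be countable, and this lets one definition cover both
cases.

\begin{lemma}\label{chain}
Under either hypothesis of Theorem~\ref{main}(a) there is a Cohen chain.
\end{lemma}

\begin{proof}
Under CH, $H(\om_1)$ has size $\aleph_1$, so it is the union of an
increasing $\om_1$-chain of countable elementary submodels. These are
transitive, and there is a Cohen real over any countable model.

In the second case, split off $\om_1$ of the Cohen reals and write the
universe as $W[\lng r_\xi:\xi<\om_1\rng]$. Let $M_\xi$ be the $H(\om_1)$
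of $W[\lng r_\eta:\eta<\xi\rng]$. Then $r_\xi$ is Cohen over $M_\xi$. By
the ccc every real lies in some $M_\xi$, and hence so does every set coded
by a real, that is, every member of $H(\om_1)$.
\end{proof}

We use just one property of generic functions.

\begin{fact}\label{generic}
Let $M$ be a transitive model of ZFC$^-$ and let $g:\beta\to\beta$ be
generic over $M$. If $S\in M$ is an infinite family of finite partial
functions from $\beta$ to $\beta$ with pairwise disjoint domains, then $g$
extends infinitely many members of $S$.
\end{fact}

\begin{proof}
The domain of a condition meets only finitely many of these domains. So
for each finite $F\su S$, the conditions which extend a member of
$S\setminus F$ form a dense set in $M$.
\end{proof}

\begin{theorem}\label{columns}
Suppose that there is a Cohen chain, and let $p_\delta:[\om_1]^2\to\om$
for $\delta<\om_1$. Then some $f:[\om_1]^2\to\om_1$ has the following
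property. Whenever $\delta<\om_1$, $0<k,l<\om$, $\cA\su[\om_1]^k$ is
infinite and pairwise disjoint, and $\cB\su[\om_1]^l$ is uncountable and
pairwise disjoint, there is $a\in\cA$ such that for every matrix
$\lng\zeta_{i,j}:i<k,\,j<l\rng$ of functions $\om\to\om_1$, some
$b\in\cB$ satisfies $a<b$ and
\[f(a(i),b(j))=\zeta_{i,j}\bigl(p_\delta(a(i),b(j))\bigr)
\quad\text{for all }i<k,\ j<l.\]
\end{theorem}

\begin{proof}
Fix a Cohen chain $\lng M_\xi:\xi<\om_1\rng$. We choose the columns
$f_\beta:\beta\to\beta$ by recursion and put
$f(\alpha,\beta)=f_\beta(\alpha)$. For finite $\beta$ choose arbitrarily.
For infinite $\beta$, pick a model $N_\beta\supseteq M_\beta$ in the chain
which contains a bijection $\om\to\beta$ and the hereditarily countable
sequences
\[\lng f_\eta:\eta<\beta\rng\quad\text{and}\quad
\lng p_\delta\rest[\beta+1]^2:\delta<\beta\rng.\]
Let $f_\beta$ be generic over $N_\beta$; such a function is obtained by
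copying a Cohen real over $N_\beta$ along the bijection.

Let $\delta$, $\cA$ and $\cB$ be given. We may assume that $\cA$ is
countable. Suppose that every $a\in\cA$ has a matrix $\zeta^a$ for which
no $b\in\cB$ is as required. Fix an infinite $\gamma<\om_1$ which exceeds
$\delta$, all members of $\bigcup\cA$ and all values of the functions
$\zeta^a_{i,j}$, and is so large that
$\lng\zeta^a:a\in\cA\rng\in M_\gamma$. As $\cB$ is uncountable and
pairwise disjoint, we may fix $b\in\cB$ with $\min b>\gamma$.

For $a\in\cA$ and $j<l$, the values we want column $b(j)$ to take on $a$
are given by the function $s^a_j:a\to\gamma$, where
\[s^a_j(a(i))=\zeta^a_{i,j}\bigl(p_\delta(a(i),b(j))\bigr).\]
Put
\[\cA_0=\cA,\qquad \cA_{j+1}=\{a\in\cA_j:s^a_j\su f_{b(j)}\}.\]

We check by induction that each $\cA_j$ is infinite. Suppose that $j<l$
and $\cA_j$ is infinite, and let $\beta=b(j)$. The family
$S=\{s^a_j:a\in\cA_j\}$ is defined in an absolute way from the sequence
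$\lng\zeta^a:a\in\cA\rng$, the ordinals $b(0),\dots,b(j)$, the function
$p_\delta\rest[\beta+1]^2$ and the earlier columns
$f_{b(0)},\dots,f_{b(j-1)}$. All of these belong to $N_\beta$, so
$S\in N_\beta$. By Fact~\ref{generic}, $f_\beta$ extends infinitely many
members of $S$. Thus $\cA_{j+1}$ is infinite.

Now take any $a\in\cA_l$. Then $b$ is as required for $a$ and $\zeta^a$,
contrary to the choice of $\zeta^a$.
\end{proof}

Taking $k=l=1$ gives symbol (3) of Definition~\ref{symbols}, and taking
$\cA=\cB$ gives symbol (5). The other three follow, with the same witness.
Together with Lemma~\ref{chain}, this proves Theorem~\ref{main}(a).

\section{Failure of the symbols on $\aleph_1$}

\subsection{Failure from the bounding number}
The inequality $\mathfrak b>\aleph_1$ means that any $\aleph_1$ functions
in $\om^\om$ are eventually dominated by a single function.

\begin{theorem}\label{bounded}
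Assume $\mathfrak b>\aleph_1$, and let $p:[\om_1]^2\to\om$ have
finite-to-one fibers. For every $c:[\om_1]^2\to\om$ there are $g\in\om^\om$
and a cover $\om_1=\bigcup_{m<\om}X_m$ such that
\[c(\alpha,\beta)\le g(p(\alpha,\beta))+m
\quad\text{whenever }\alpha<\beta\in X_m.\]
\end{theorem}

\begin{proof}
Let $g_\beta(n)=\max\{c(\alpha,\beta):\alpha<\beta,\ p(\alpha,\beta)=n\}$,
where $\max\emptyset=0$. Let $g$ eventually dominate every $g_\beta$, and
put $X_m=\{\beta:g_\beta(n)\le g(n)+m\text{ for all }n\}$.
\end{proof}

Some $X_m$ is uncountable, so $\om_1\to_p[\om_1]^2_{\om,<\om}$. Given
$f:[\om_1]^2\to\om_1$, apply the theorem to the coloring $c$ obtained from
$f$ by changing all infinite values to $0$. Then $f$ never hits the
function $n\mapsto g(n)+m+1$ on $[X_m]^2$. Hence symbol (1) fails over $p$,
and with it the other four. This proves Theorem~\ref{main}(b), and
completes the proof of independence.

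It also shows that Laver forcing alone gives \cite[Theorem 35]{CKS}.

\begin{corollary}
For every regular $\kappa>\aleph_1$ it is consistent that there is a
non-null set of size $\aleph_1$, that $\mathfrak b=2^{\aleph_0}=\aleph_2$
and $2^{\aleph_1}=\kappa$, and that $\om_1\to_p[\om_1]^2_{\om,<\om}$ for
some $p:[\om_1]^2\to\om$.
\end{corollary}

\begin{proof}
Over a model of CH $+$ $2^{\aleph_1}=\kappa$, iterate Laver forcing
$\om_2$ times with countable support. This iteration is proper and
$\aleph_2$-cc, has a dense set of size $\aleph_2$, forces
$\mathfrak b=2^{\aleph_0}=\aleph_2$, and keeps the set of old reals
non-null \cite[Chapter 7]{BJ}. Counting names shows that $2^{\aleph_1}$
is unchanged. Now apply Theorem~\ref{bounded}.
\end{proof}

\subsection{One color in each cell}
Fix distinct $x_\beta\in2^\om$ and injections $e_\beta:\beta\to\om$ for
$\beta<\om_1$. Define a partition, with cells indexed by the countable set
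$2^{<\om}$, by
\[p(\alpha,\beta)=x_\beta\rest e_\beta(\alpha).\]
The next theorem is Theorem~\ref{main}(c).

\begin{theorem}\label{MA}
$\MA_{\aleph_1}$ implies $\om_1\to_p(\om_1)^2_\om$ for this $p$.
\end{theorem}

\begin{proof}
Given $c:[\om_1]^2\to\om$, let $\mathbb Q$ consist of the finite sets
$w\su\om_1$ for which
\[\tau_w=\{(p(\alpha,\beta),c(\alpha,\beta)):\alpha<\beta\text{ in }w\}\]
is a function. A condition is extended by enlarging it.

To see that $\mathbb Q$ is ccc, let $w_\xi$, $\xi<\om_1$, be distinct
conditions. For each $\xi$ choose $m_\xi$ greater than the length of every
sequence in the domain of $\tau_{w_\xi}$, and so large that the sequences
$x_\beta\rest m_\xi$, $\beta\in w_\xi$, are distinct. After thinning out
by the $\Delta$-system lemma, we have $\tau_{w_\xi}=\tau$, $m_\xi=m$ and
$w_\xi=r\cup u_\xi$, where $r<u_\xi<u_\eta$ for $\xi<\eta$. Only finitely
many $\alpha$ satisfy $e_\beta(\alpha)<m$ for some $\beta\in u_\om$ above
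$\alpha$. Fix $n<\om$ such that $u_n$ contains none of them.

A pair from $w_n\cup w_\om$ which lies in neither set is of the form
$(\alpha,\beta)\in u_n\times u_\om$. The sequence $p(\alpha,\beta)$ has
length at least $m$, so it is outside the domain of $\tau$. Its first $m$
digits determine $\beta\in u_\om$, and its length then determines
$\alpha$. So these pairs lie in distinct new cells, and
$w_n\cup w_\om\in\mathbb Q$.

Call a condition \emph{bounded} if all of its extensions are contained in
one countable ordinal. If the bounded conditions were dense, a maximal
antichain of them would be countable and would have a common bound
$\gamma$; but then the condition $\{\gamma\}$ would be incompatible with
all of its members. So some $w$ has no bounded extension. For each
$\gamma<\om_1$, the conditions not contained in $\gamma$ are then dense
below $w$. By $\MA_{\aleph_1}$ some filter meets all these sets. Its union
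$X$ is uncountable, and any two pairs from $X$ lie in one condition, so
$p$ determines $c$ on $[X]^2$.
\end{proof}

\section{Concluding Remarks and Open Questions}

Theorem~\ref{bounded} shows that two statements in the arXiv version of
\cite{CKS} are incorrect as they stand. Theorem 28 there asserts symbol (5)
over all countable partitions after every finite support $\om_2$-iteration
of $\sigma$-linked posets, and Corollary 29 asserts its consistency with
$\MA_{\aleph_1}(\sigma\text{-linked})$. Both that axiom and the
$\om_2$-iteration of Hechler forcing give $\mathfrak b>\aleph_1$. The proof
of Theorem 28 takes a common extension of two compatible conditions
without adding to their supports, which is possible in a product but not
in every iteration. The independence theorem is unaffected, since
Theorem~\ref{main}(a) covers Cohen extensions.

A statement of this kind is true for other lengths. Consider a finite
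support iteration of atomless ccc posets whose length has cofinality
$\om_1$. Every real appears at an intermediate stage, and a Cohen real is
added over each stage. So the $H(\om_1)$'s of a cofinal $\om_1$-sequence of
stages form a Cohen chain, and all five symbols hold over all countable
partitions.

We have not reproved two side results of \cite{CKS}, namely Theorem 25,
on the stick principle, and Theorem 36, which combines the failure with
$\operatorname{non}(\mathcal M)=\aleph_1$. Neither is part of the main
theorem.

By \cite[Theorem B]{KRS3}, a strongly Luzin set cannot replace the Cohen
chain in Theorem~\ref{columns}. We do not know the answers to the
following questions.

\begin{question}
If the five symbols hold over all countable partitions, must there be a
Cohen chain?
\end{question}

\begin{question}
Do the five symbols hold over all countable partitions in the Sacks model?
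\end{question}

\end{document}
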